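\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,centering,body={33pc,52pc}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bfseries An Elementary Convergence Analysis \\
  of the Delta and Pad\'e Summation \\ of the Euler Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Euler series $\sum_{m\ge0}(-1)^m m!\,z^m$ is the standard test case for
  methods that sum factorially divergent expansions. Borghi and Weniger
  [Appl.\ Numer.\ Math.\ \textbf{94}, 149 (2015)] found the asymptotic error of
  the delta transformation of this series and compared it with that of Pad\'e
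  approximants. We give a short, self-contained proof of their estimates. After
  multiplication by an elementary factor, the transformation error has a
  derivative that is built from just two hypergeometric polynomials. Both are
  averages of essentially the same function over a torus, so one application of
  Laplace's method suffices. No factorial series, no tabulated hypergeometric
  asymptotics and no steepest descent paths are needed. The proof holds locally
  uniformly in the whole cut plane and for every starting index.
\end{abstract}

\begin{quote}
  {\bfseries AMS classification scheme numbers:} 33C20, 40A05, 41A20, 41A21, 41A60
\end{quote}

\tableofcontents

\section{Introduction}

Divergent series have been used for computation since the time of Euler
\cite{Hardy}, and quantum perturbation theory keeps supplying new ones whose
coefficients grow factorially \cite{BenderWu,Dyson}. To extract a number from
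such a series one needs a summation method, and to trust that number one needs a
convergence theorem. For Pad\'e approximants, such theorems come from the theory
of Stieltjes series \cite[Chapter 5]{BGM}. Levin-type transformations
\cite{Levin,Weniger}, in particular Weniger's delta transformation, often
perform much better, but far less has been proved about them.

For the Euler series, Borghi and Weniger \cite{BW} obtained the asymptotic error
of the delta transformation of order $k$. It decays like
$\exp(-\frac92k^{2/3}z^{-1/3})$ times a cosine, whereas the Pad\'e error decays
like $\exp(-4k^{1/2}z^{-1/2})$. Their derivation starts from a factorial series
for the remainder \cite{Borghi10} and turns it into an oscillatory integral. It
then uses two asymptotic expansions of Fields and Luke
\cite[Chapter 7.4]{Luke69} and a saddle point analysis. The poles are located
with the help of P\'olya frequency functions. In the 2014 preprint, to which
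this description refers, the delta estimate is derived for $z>0$ and starting
index $n=0$. The choice among four saddle points and the passage to complex $z$
are supported there by numerical tests. Borghi \cite{Borghi26} has recently
followed the same route for series with $(2m)!$ growth.

The approximants themselves have a longer history. As Slevinsky \cite{Slevinsky}
points out, they occur in the work of Luke \cite{Luke60} and Fields
\cite{Fields65} on rational approximations to hypergeometric functions (see also
\cite{Fields72,Luke69}). We have not compared the error estimates of that work
in detail with those of \cite{BW}. What this article offers is a proof, and we
claim no priority for the estimates.

We avoid the oscillatory integral by differentiating the error with respect to
$1/z$. This device is due to Laguerre \cite{Laguerre79,Laguerre80}, who used it
for the continued fraction of the exponential integral. In his case the
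numerator of the derivative is a monomial. For the delta transformation it turns
out to be a polynomial of the same kind as the denominator, with the sign of the
argument reversed. We identify it by the classical relation between Wronskians
and adjoint equations \cite[Chapter V]{Ince}. After that, a single asymptotic
formula describes both numerator and denominator, and an integration gives the
result.

Section \ref{Sec:Euler} introduces the transformations and applies Laguerre's
device to them. Section \ref{Sec:Delta} treats the delta transformation, and
Section \ref{Sec:Pade} treats Pad\'e approximants. Some checks at low orders and
a summary follow in Sections \ref{Sec:Num} and \ref{Sec:Concl}. The Appendix
proves the fact about Wronskians. Apart from basic analysis, the only result
that we use without proof is that Laguerre polynomials have real zeros.

\section{The Euler Series and Levin-Type Transformations}
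\label{Sec:Euler}

\subsection{Weighted Means of the Partial Sums}

The Euler integral and the partial sums of the Euler series are
\begin{equation}
  \E(z)=\int_0^\infty\frac{\e^{-t}}{1+zt}\,\dd t ,\qquad
  \E_n(z)=\sum_{\nu=0}^n(-1)^\nu\nu!\,z^\nu .
\end{equation}
Throughout, $z$ and $x=1/z$ lie in the cut plane
$\mathbb{C}\setminus(-\infty,0]$, fractional powers take their principal values,
and $\theta=x\,\dd/\dd x$. An integration by parts shows that
\begin{equation}
  \label{F}
  F(x)=\frac{\E(1/x)}{x}=\int_0^\infty\frac{\e^{-t}}{x+t}\,\dd t
  \qquad\text{satisfies}\qquad F'=F-\frac1x .
\end{equation}

Let $k\ge1$ and $n\ge0$ be integers, let $\Delta$ be the forward difference in
$n$, and let $\sigma$ be a polynomial. We consider the Levin-type transformation
\begin{equation}
  T=\frac{\Delta^k\{\sigma(n+1)\,\E_n/\Delta\E_n\}}
         {\Delta^k\{\sigma(n+1)/\Delta\E_n\}} .
\end{equation}
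Since $\Delta\E_{m-1}=(-1)^m m!\,x^{-m}$, it is a weighted mean of partial sums:
\begin{equation}
  \label{Mean}
  T=\frac1{y(x)}\sum_m a_mx^m\,\E_{m-1}(z),\qquad
  y(x)=\sum_{m=n+1}^{k+n+1}a_mx^m,\qquad
  a_m=\binom{k}{m-n-1}\frac{\sigma(m)}{m!} .
\end{equation}
The choice $\sigma(m)=(m)_{k-1}/(k-1)!$, where $(m)_j$ is the Pochhammer symbol,
gives the delta transformation
$\delta_k^{(n)}=\delta_k^{(n)}\bigl(1,\E_n(z)\bigr)$ of
\cite[Eq.\ (8.4-4)]{Weniger}. The choice $\sigma=1$ gives Drummond's
transformation \cite{Drummond}. We write the leading term of $\sigma$ as
$\ell\,m^{k-r}$, so that $r=1$ in the first case and $r=k$ in the second.

\subsection{The Derivative of the Transformation Error}

Division of $x^m-(-t)^m$ by $x+t$ gives
\begin{equation}
  \label{N}
  N(x):=\int_0^\infty\frac{y(-t)\,\e^{-t}}{x+t}\,\dd t=y(x)F(x)-p(x),\qquad
  p(x)=\sum_m a_mx^{m-1}\E_{m-1}(1/x).
\end{equation}
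Here $p$ is a polynomial and $T=xp/y$. Our basic object is the scaled error
\begin{equation}
  \label{Phi}
  \Phi(x)=\frac{\e^{-x}}{x}\,\bigl[T-\E(z)\bigr]=-\frac{\e^{-x}N}{y}.
\end{equation}
When it is differentiated, $F$ drops out because of Eq.\ (\ref{F}):
\begin{equation}
  \label{q}
  \Phi'=\frac{\e^{-x}q}{y^2},\qquad
  q=yN+y'N-yN'=\frac{y^2}{x}+y\,(p'-p)-y'p .
\end{equation}
As $x^{n+1}$ divides $y$, we see that \emph{$q$ is a polynomial divisible by
$x^n$}.

To find its leading term, we compute, with $m=n+j+1$,
\begin{equation}
  \int_0^\infty(-t)^i\,y(-t)\,\e^{-t}\,\dd t
  =(-1)^{n+i+1}\sum_{j=0}^k(-1)^j\binom kj\,\sigma(m)\,(m+1)_i .
\end{equation}
Up to sign, this is the $k$th difference of a polynomial of degree $k-r+i$. It
vanishes for $i<r$ and equals $\kappa=(-1)^{k+n+r+1}k!\,\ell$ for $i=r$. Hence
$N=x^{-r}\int_0^\infty(-t)^ry(-t)\,\e^{-t}(x+t)^{-1}\dd t$. As $x\to+\infty$ we
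therefore have $\Phi\to0$ and
\begin{equation}
  \label{Infty}
  N\sim\kappa\,x^{-r-1},\qquad
  \theta^iN=O(x^{-r-1})\quad(i\ge0),\qquad
  q\sim yN\sim\kappa\,a_{k+n+1}\,x^{k+n-r}.
\end{equation}

\section{Convergence of the Delta Summation}
\label{Sec:Delta}

\subsection{Preliminaries}

Our aim is to prove the following statements for every fixed $n\ge0$.

\begin{quote}\itshape
  All poles of $\delta_k^{(n)}$ are real and negative. As $k\to\infty$,
  uniformly for $z$ in compact subsets of the cut plane, $\delta_k^{(n)}$
  converges to $\E(z)$, and
  \begin{equation}
    \label{Main}
    \delta_k^{(n)}-\E(z)=\frac{4\pi}{z}\,
    \exp\left(\frac1z-\frac{9\,k^{2/3}}{2\,z^{1/3}}\right)
    \Bigl[\cos\psi+o\bigl(\e^{|\Im\psi|}\bigr)\Bigr],
  \end{equation}
  where
  \[
    \psi=\frac{3^{3/2}k^{2/3}}{2\,z^{1/3}}+\frac\pi6+\frac{2\pi n}3 .
  \]
\end{quote}

For $n=0$, Eq.\ (\ref{Main}) is the main result of \cite{BW}, with the meaning
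of the sign $\sim$ spelled out. If $z$ is not real, the bracket equals
$[1+o(1)]\cos\psi$. If $z>0$, it equals $\cos\psi+o(1)$, the usual reading of an
asymptotic formula whose leading term oscillates.

We need two polynomials with positive coefficients,
\begin{align}
  \label{D}
  D(x)&=\sum_{j=0}^{k}D_jx^j, &
  D_j&=\binom kj\binom{k+n+j-1}{n+j}\frac1{(n+j+1)!},\\
  \label{V}
  V(x)&=\sum_{j=0}^{k-2}V_jx^j, &
  V_j&=\binom{k-1}{j+1}\binom{k+n+j+1}{j}\frac1{(n+j+1)!}.
\end{align}
The first is the denominator: for the delta transformation, $y=x^{n+1}D$.

\subsection{Location of the Poles}
\label{Sub:Poles}

The Laguerre polynomials $L_k^{(\alpha)}$ with $\alpha>-1$ are orthogonal
polynomials, so all their zeros are real \cite[Theorem 3.3.1]{Szego}. Put
\begin{equation}
  \label{Lambda}
  \Lambda(x)=\sum_{j=0}^k\binom kj\frac{x^j}{(n+j+1)!}
  =\frac{k!}{(k+n+1)!}\,L_k^{(n+1)}(-x).
\end{equation}
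Termwise differentiation shows that $(k-1)!\,x^nD$ is the $(k-1)$th derivative
of $x^{k+n-1}\Lambda$. By Rolle's theorem the zeros of $D$ are real, and they
are negative because its coefficients are positive. This proves the statement on
the poles. In particular, $\Phi$ is analytic in the cut plane.

\subsection{A Polynomial Formula for the Delta Error}
\label{Sub:Formula}

From now on let $k\ge2$. We determine the polynomial $q$ of Eq.\ (\ref{q}). By
Eq.\ (\ref{Mean}), the coefficients of $y$ satisfy $P(m+1)a_{m+1}+Q(m)a_m=0$ for
all $m$, where
\[
  P(m)=m(m-1)(m-n-1),\qquad Q(m)=(m+k-1)(m-k-n-1).
\]
Thus $\mathcal{L}y=0$, with
\begin{equation}
  \mathcal{L}=P(\theta)+xQ(\theta)=\theta^3+(x-n-2)\,\theta^2+\cdots .
\end{equation}

The function $\eta=\e^{-x}N$ solves the same equation. To see this, put
$E_1=\e^{-x}F$, so that $\eta=yE_1-\e^{-x}p$ and $\theta E_1=-\e^{-x}$. On
expressions $aE_1+\e^{-x}b$ with polynomials $a$ and $b$, the operator $\theta$
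acts by $(a,b)\mapsto(\theta a,\,\theta b-xb-a)$. Since $\mathcal{L}y=0$, it
follows that $\mathcal{L}\eta=\e^{-x}R$ with a polynomial $R$, and $R(0)=0$
because $y(0)=0$ and $P(0)=0$. On the other hand,
\[
  R=\bigl[P(\theta-x)+xQ(\theta-x)\bigr]N .
\]
The terms with $x^3$ cancel in this operator, and $\theta^iN=O(x^{-2})$ by Eq.\
(\ref{Infty}). So $R$ is bounded as $x\to+\infty$, and hence $R=0$.

The Wronskian of the two solutions is
$\eta\,\theta y-y\,\theta\eta=x\e^{-x}q$. The integrating factor of
$\mathcal{L}$ is $\e^xx^{-n-2}$. By Appendix \ref{App}, their product
$\chi=x^{-n-1}q$ solves the adjoint equation
\[
  P(-\theta)\chi+Q(-\theta)(x\chi)=0 .
\]
As $x^n$ divides $q$, we can write $\chi=\sum_{j\ge-1}\chi_jx^j$, and the
adjoint equation says
\begin{equation}
  j(j+1)(j+n+1)\,\chi_j=-(k-1-j)(k+n+j+1)\,\chi_{j-1}.
\end{equation}
The case $j=0$ gives $\chi_{-1}=0$. For $j\ge1$ this is the recurrence of
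$(-1)^jV_j$, so $\chi$ is a constant multiple of $V(-x)$. The constant is read
off from the coefficients of $x^{k-2}$. By Eqs.\ (\ref{Infty}) and (\ref{V}),
these are, for $\chi$ and $V(-x)$ respectively,
\[
  \frac{(-1)^{k+n}\,k}{(k+n+1)!}\binom{2k+n-1}{k-1}
  \qquad\text{and}\qquad
  \frac{(-1)^k}{(k+n-1)!}\binom{2k+n-1}{k-2}.
\]
We arrive at the identity on which everything else rests:
\begin{equation}
  \label{Key}
  \boxed{\;\Phi'(x)=\frac{(-1)^n\,k}{(k-1)(k+n)}\,
  \frac{\e^{-x}\,V(-x)}{x^{n+1}\,D(x)^2}\;}
\end{equation}
Together with $\Phi(+\infty)=0$, it represents the transformation error as an
integral of an elementary function.

On the positive axis it gives a bound at once. For $0\le j\le k-2$,
\[
  \frac{V_j}{D_j}=\frac{(k-j)(k-j-1)}{k\,(j+1)}\cdot
  \frac{(k+n+j)_2}{(k+n)_2}\cdot\frac{(j+1)_n}{(k)_n}
  \le(k-1)\cdot4\cdot1 .
\]
Hence $|\Phi'(t)|\le4\e^{-t}/[t^{n+1}D(t)]$ for $t>0$. Since $D$ is increasing
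there, integration from $x$ to $+\infty$ yields
\begin{equation}
  \label{Bound}
  |\Phi(x)|\le\frac{4\,\e^{-x}}{x^{n+1}D(x)},\qquad x>0 .
\end{equation}

\subsection{Asymptotics of the Two Polynomials}
\label{Sub:Torus}

In this subsection $x$ may be any nonzero complex number. Let
$\langle\,\cdot\,\rangle$ denote the average over the torus
\[
  uvw=x,\qquad |u|=|v|=|w|,
\]
with $\arg u$ and $\arg v$ as coordinates. The average of $u^av^bw^c$ is $x^a$
if $a=b=c$, and zero otherwise. Put $h=k^{1/3}$, let $k>|x|$, and define
\[
  K=(1+u/h)^k\,(1-v/h)^{-k}\,\exp(h^2w).
\]
Expanding in powers of $u$, $v$ and $w$, we obtain from Eqs.\ (\ref{D}) and
(\ref{V})
\begin{equation}
  \label{Averages}
  D(x)=\frac1{h^{n+2}}\left\langle\frac{K}{v^nw^{n+1}}\right\rangle,\qquad
  V(x)=\frac1{h^{2n+1}}
  \left\langle\frac{K}{u\,w^{n+1}(1+u/h)(1-v/h)^{n+2}}\right\rangle .
\end{equation}
Both averages have the form $\langle GK\rangle$ with $G=u^av^bw^c\,[1+O(1/h)]$.
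We claim that for any such $G$, uniformly for $x$ in compact subsets of
$\mathbb{C}\setminus\{0\}$,
\begin{equation}
  \label{Laplace}
  \langle GK\rangle=\frac{\e^{-x/3}}{2\pi\sqrt3\,h^2}
  \sum_{\mu^3=x}\mu^{a+b+c-1}\,\e^{3h^2\mu}
  +o\Bigl(h^{-2}\max_{\mu^3=x}\bigl|\e^{3h^2\mu}\bigr|\Bigr).
\end{equation}

The proof is Laplace's method, applied to
\begin{equation}
  \label{logK}
  \log K=h^2(u+v+w)+\tfrac12h\,(v^2-u^2)+\tfrac13(u^3+v^3)+O(1/h).
\end{equation}
At a maximum of $\Re(u+v+w)$ on the torus, differentiation with respect to the
two angles gives $\Im u=\Im v=\Im w$. If two of the three numbers differ, their
real parts cancel, and then $\Re(u+v+w)\le|x|^{1/3}$. But some cube root $\mu$
of $x$ has $3\Re\mu\ge\frac32|x|^{1/3}$. So the maximum is attained exactly at
the one or two points $(\mu,\mu,\mu)$ for which $\Re\mu$ is largest, and there
$\Re\mu>0$.

To obtain uniformity, it suffices to prove Eq.\ (\ref{Laplace}) along sequences
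$k\to\infty$, $x\to x_0\ne0$. Call a cube root $\mu$ of $x$ \emph{dominant} if
it tends to a cube root of $x_0$ with largest real part. Remove a fixed small
neighbourhood of each dominant point $(\mu,\mu,\mu)$. On the rest of the torus,
$\Re(u+v+w)$ eventually stays below its maximum by a fixed amount, so this part
is absorbed by the error term of Eq.\ (\ref{Laplace}). So are the terms of the
sum that belong to the other roots. Near a dominant point we write
\[
  (u,v,w)=\mu\,\bigl(\e^{\ii(s+t)/h},\,\e^{\ii(s-t)/h},\,\e^{-2\ii s/h}\bigr),
  \qquad |s|,|t|\le\varepsilon h .
\]
The averaging measure becomes $\dd s\,\dd t/(2\pi^2h^2)$, and Eq.\ (\ref{logK})
becomes
\[
  \log K=3h^2\mu-3\mu s^2-\mu t^2-2\ii\mu^2t+\tfrac23x
  +O\bigl((1+|s|+|t|)^3/h\bigr).
\]
For small $\varepsilon$ and large $k$, the function $|GK\e^{-3h^2\mu}|$ is thus
bounded by a fixed Gaussian, and dominated convergence applies. The integral
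\[
  \iint_{\mathbb{R}^2}
  \exp\bigl(-3\mu s^2-\mu t^2-2\ii\mu^2t+\tfrac23x\bigr)\,\dd s\,\dd t
  =\frac{\pi}{\sqrt3\,\mu}\,\e^{-\mu^3+2x/3}
  =\frac{\pi\,\e^{-x/3}}{\sqrt3\,\mu}
\]
shows that the neighbourhood contributes the term of Eq.\ (\ref{Laplace}) that
belongs to $\mu$. This proves the claim.

\subsection{The Delta Convergence Rate}
\label{Sub:Rate}

We return to the cut plane and write $x=\mu^3$ with $\mu$ in the sector
$S=\{|\arg\mu|<\pi/3\}$. Among the cube roots of $x$, the root $\mu$ has
strictly the largest real part. The cube roots of $-x$ are
$\mu\e^{\pm\ii\pi/3}$ and $-\mu$, and the last one is negligible. So Eqs.\
(\ref{Averages}) and (\ref{Laplace}) give, locally uniformly in $S$,
\begin{align}
  \label{Dasy}
  D(x)&=\frac{\e^{-x/3}}{2\pi\sqrt3\;h^{n+4}\mu^{2n+2}}\,
  \bigl[1+o(1)\bigr]\,\e^{3h^2\mu},\\
  V(-x)&=\frac{\e^{x/3}}{2\pi\sqrt3\;h^{2n+3}\mu^{n+3}}
  \sum_\pm\bigl[\e^{\mp\ii\pi(n+3)/3}+o(1)\bigr]
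  \exp\bigl(3h^2\mu\,\e^{\pm\ii\pi/3}\bigr).
\end{align}
These are special cases of the Fields--Luke expansions
\cite[Chapter 7.4]{Luke69}. When they are inserted into Eq.\ (\ref{Key}), all
powers of $\mu$ and all exponentials in $x$ cancel from the derivative of
$f(\mu)=\Phi(\mu^3)$:
\begin{equation}
  \label{fprime}
  f'(\mu)=-6\sqrt3\,\pi h^2\sum_\pm
  \bigl[\e^{\pm2\pi\ii n/3}+o(1)\bigr]\,\e^{-c_\pm h^2\mu},\qquad
  c_\pm=6-3\e^{\pm\ii\pi/3}=3\sqrt3\,\e^{\mp\ii\pi/6}.
\end{equation}
Equivalently, $f'-g'=o(h^2H)$ locally uniformly in $S$, where
\[
  g(\mu)=2\pi\sum_\pm\e^{\pm\ii(\pi/6+2\pi n/3)}\,\e^{-c_\pm h^2\mu}
  =4\pi\,\e^{-9h^2\mu/2}\cos\psi,\qquad
  H(\mu)=\sum_\pm\bigl|\e^{-c_\pm h^2\mu}\bigr| .
\]

It remains to integrate. Let $\mu$ range over a compact subset of $S$. Since
$\Re c_\pm=9/2$, we can fix a real $M>0$ so large that, for all these $\mu$ and
both signs,
\begin{equation}
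  \label{M}
  \Re\bigl[c_\pm(M-\mu)\bigr]\ge|M-\mu|,\qquad 3M\ge\Re(c_\pm\mu)+1 .
\end{equation}
The segments $[\mu,M]$ lie in a compact subset of the convex sector $S$. By the
first inequality, at distance $s$ from $\mu$ along such a segment we have
$H\le H(\mu)\,\e^{-h^2s}$. The integral of $f'-g'$ along the segment is
therefore $o\bigl(H(\mu)\bigr)$. At the end point, Eqs.\ (\ref{Bound}) and
(\ref{Dasy}) give $f(M)-g(M)=O\bigl(h^{n+4}\e^{-3h^2M}\bigr)$, and this is
$o\bigl(H(\mu)\bigr)$ by the second inequality. Hence, uniformly,
\begin{equation}
  f(\mu)=g(\mu)+o\bigl(H(\mu)\bigr).
\end{equation}
By Eq.\ (\ref{Phi}) we have $\delta_k^{(n)}-\E(z)=x\e^xf(\mu)$, and
$H(\mu)\le2\,\bigl|\e^{-9h^2\mu/2}\bigr|\,\e^{|\Im\psi|}$. This proves Eq.\
(\ref{Main}). Finally,
\[
  \Re(c_\pm\mu)=3\sqrt3\,|\mu|\cos(\arg\mu\mp\pi/6)>0\qquad\text{in }S .
\]
So the error tends to zero locally uniformly in the cut plane, and the proof is
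complete.

\section{Convergence of the Pad\'e Approximants}
\label{Sec:Pade}

\subsection{A Polynomial Formula for the Pad\'e Error}

We now take $\sigma=1$, so that $r=k$, $\ell=1$ and $y=x^{n+1}\Lambda$. By Eq.\
(\ref{Mean}), $T$ is a ratio of polynomials in $z$ of degrees at most $k+n$ and
$k$, and the denominator does not vanish at $z=0$. By Eq.\ (\ref{Infty}),
$T-\E=-xN/y=O(z^{2k+n+1})$ as $z\to0^+$. Thus $T$ is the Pad\'e approximant
$[k+n/k]_{\E}(z)$, a fact due to Sidi \cite{Sidi}.

This time no differential equation is needed. The polynomial $q$ is divisible by
$x^n$ and has degree $n$, so it equals its leading term in Eq.\ (\ref{Infty}):
\begin{equation}
  \label{KeyPade}
  \Phi'(x)=\frac{(-1)^{n+1}\,k!}{(k+n+1)!}\,
  \frac{\e^{-x}}{x^{n+2}\,\Lambda(x)^2}.
\end{equation}
This is the kind of formula that Laguerre found \cite{Laguerre79}. As in Eq.\
(\ref{Bound}), it implies $|\Phi(x)|\le\e^{-x}x^{-n-2}\Lambda(x)^{-2}$ for
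$x>0$.

\subsection{The Pad\'e Convergence Rate}

Put $h=k^{1/2}$ and $x=\mu^2$ with $\Re\mu>0$. The torus is replaced by the
circle $u=\mu\e^{\ii\phi}$, $w=\mu\e^{-\ii\phi}$:
\[
  \Lambda(x)=\frac1{2\pi}\int_{-\pi}^{\pi}
  \frac{(1+u/h)^k\,\e^{hw}}{(hw)^{n+1}}\,\dd\phi
  =\frac1{2\pi}\int_{-\pi}^{\pi}
  \frac{\exp\bigl(2h\mu\cos\phi-\frac12u^2+O(1/h)\bigr)}{(hw)^{n+1}}\,\dd\phi .
\]
The only maximum of $\Re\mu\,\cos\phi$ is at $\phi=0$. The substitution
$\phi=s/\sqrt h$ and dominated convergence give Perron's formula (compare
\cite[Theorem 8.22.3]{Szego}), locally uniformly in $\mu$:
\[
  \Lambda(x)=\frac{\e^{2h\mu-x/2}}{2\sqrt\pi\,(h\mu)^{n+3/2}}\,
  \bigl[1+o(1)\bigr].
\]
For $f(\mu)=\Phi(\mu^2)$, Eq.\ (\ref{KeyPade}) now reads
$f'(\mu)=(-1)^{n+1}8\pi h\,\e^{-4h\mu}\,[1+o(1)]$. We integrate along $[\mu,M]$
as in Section \ref{Sub:Rate}, with $M$ so large that
$4\Re(M-\mu)\ge|M-\mu|\ge1$. The end point contributes
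$O\bigl(h^{2n+3}\e^{-4hM}\bigr)=o\bigl(|\e^{-4h\mu}|\bigr)$. Therefore
\begin{equation}
  \label{MainPade}
  [k+n/k]_{\E}(z)-\E(z)=(-1)^n\,\frac{2\pi}{z}\,
  \exp\left(\frac1z-\frac{4\,k^{1/2}}{z^{1/2}}\right)\bigl[1+o(1)\bigr],
\end{equation}
locally uniformly in the cut plane. This is the Pad\'e estimate of \cite{BW}.
Comparing it with Eq.\ (\ref{Main}), we see that the ratio of the delta error to
the Pad\'e error tends to zero at every point of the cut plane.

\section{Numerical Checks}
\label{Sec:Num}

The following examples play no role in the proofs. They allow the constants and
signs in Eq.\ (\ref{Key}) to be checked by hand, using
$\Phi'=\e^{-x}\bigl[(T/x)'-T/x+1/x\bigr]$:
\[
  \renewcommand{\arraystretch}{2.2}
  \begin{array}{c|c|c}
    (k,n) & \delta_k^{(n)} & \e^{x}\,\Phi'(x)\\ \hline
    (2,0) & \dfrac{x^2+3x}{x^2+4x+2} & \dfrac{4}{x\,(x^2+4x+2)^2}\\
    (2,1) & \dfrac{x^2+5x+2}{x^2+6x+6} & \dfrac{-12}{x^2\,(x^2+6x+6)^2}\\
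    (3,0) & \dfrac{5x^3+31x^2+28x}{5x^3+36x^2+54x+12}
          & \dfrac{144-180x}{x\,(5x^3+36x^2+54x+12)^2}
  \end{array}
\]
At $z=1$ and for $k=2,3,4$, the values of $\delta_k^{(0)}$ are $4/7$, $64/107$
and $108/181$. Their errors are $-2.5\cdot10^{-2}$, $1.8\cdot10^{-3}$ and
$3.4\cdot10^{-4}$. The factor in front of the bracket in Eq.\ (\ref{Main})
equals $2.7\cdot10^{-2}$, $2.9\cdot10^{-3}$ and $4.1\cdot10^{-4}$. So the
amplitude has the right size already at these orders, although the phase $\psi$
is not yet accurate.

\section{Conclusions and Outlook}
\label{Sec:Concl}

The delta error estimate follows from the identity (\ref{Key}), the Gaussian
approximation (\ref{Laplace}), and an integration along a segment. The identity
also explains the form of the answer. With $\lambda=k^{2/3}z^{-1/3}$, the
squared denominator supplies $\e^{-6\lambda}$. The numerator is evaluated at
$-1/z$ and supplies $\exp(3\lambda\e^{\pm\ii\pi/3})$. Their product gives both
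the rate $9\lambda/2$ and the cosine. A change of the starting index $n$ only
shifts the phase by a multiple of $2\pi/3$.

Equations (\ref{q}) and (\ref{Infty}) hold for every polynomial weight $\sigma$
of degree less than $k$. This includes $\sigma(m)=m^{k-1}$, which defines
Levin's $d$ transformation and for which the fit in \cite{BW} suggests the
exponent $k^{3/4}$. In that case, however, $y$ no longer satisfies a
hypergeometric equation of fixed order, and our argument does not identify $q$.

\appendix
\section{Wronskians and the Adjoint Equation}
\label{App}

Let $y$ and $\eta$ be annihilated by
$\mathcal{L}=\theta^3+\alpha_2\theta^2+\alpha_1\theta+\alpha_0$, where the
$\alpha_i$ are functions of $x$. Let $\rho$ be an integrating factor, that is,
$\theta\rho=\alpha_2\rho$. Put
\[
  W=\eta\,\theta y-y\,\theta\eta,\qquad
  Z=\theta\eta\,\theta^2y-\theta y\,\theta^2\eta .
\]
Differentiating and eliminating the third derivatives, we find
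\[
  \theta^2W+\alpha_2\theta W+\alpha_1W=Z,\qquad
  \theta Z+\alpha_2Z=\alpha_0W .
\]
In terms of $\chi=\rho W$, these relations read
$\rho Z=\theta(\theta\chi-\alpha_2\chi)+\alpha_1\chi$ and
$\theta(\rho Z)=\alpha_0\chi$. Therefore
\begin{equation}
  -\theta^3\chi+\theta^2(\alpha_2\chi)-\theta(\alpha_1\chi)+\alpha_0\chi=0 .
\end{equation}
For $\mathcal{L}=P(\theta)+xQ(\theta)$, the left-hand side is
$P(-\theta)\chi+Q(-\theta)(x\chi)$, as used in Section \ref{Sub:Formula}.

\end{document}
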